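\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\I{\mathcal{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp Decay of Trilinear Oscillatory Integrals with Polynomial Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best uniform decay exponent for trilinear oscillatory integrals on $\R^{2\kappa}$ with polynomial phases of degree at most $d$, for every $\kappa\ge1$, every $d\ge3$ and every triple of Lebesgue spaces. For $L^2$ functions the exponent is $1/(2d)$, and it is attained.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi_1,\pi_2,\pi_3:\R^{2\kappa}\to\R^\kappa$ be linear surjections with pairwise transverse nullspaces, and fix $\eta\in C^1_0(\R^{2\kappa})$. We study the size of
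$$I(P;f_1,f_2,f_3)=\int_{\R^{2\kappa}}e^{iP(z)}\prod_{j=1}^3f_j(\pi_jz)\,\eta(z)\,dz,$$
where $P$ is a real polynomial of degree at most $d$.

\subsection{Review}
Call $P$ degenerate if it is a sum of polynomials in $\pi_1z$, $\pi_2z$ and $\pi_3z$. Let $\|\cdot\|_{nd}$ be a norm on the polynomials of degree $\le d$ modulo the degenerate ones. Following Christ, Li, Tao and Thiele \cite{CLTT}, one asks for inequalities
\begin{equation}\label{main}
|I(P;f_1,f_2,f_3)|\le C\langle\|P\|_{nd}\rangle^{-\eps}\prod_{j=1}^3\|f_j\|_{p_j},
\end{equation}
with $C$ independent of $P$ and of the $f_j$. Christ and Oliveira e Silva \cite{CO} proved the following; see \cite{Ch} for another approach.

\begin{theorem}
For all $\kappa$ and $d$ there is an unspecified $\eps>0$ for which \eqref{main} holds with $p_1=p_2=p_3=2$.
\end{theorem}

More is known when $\kappa=1$. Li \cite{Li} obtained the $L^2$ exponent $1/6$ when a certain third derivative of the phase does not vanish. Xiao \cite{Xi} found the sharp $L^2$ exponent for each analytic phase, and Deng, Shi and Yan \cite{DSY} gave uniform $L^2$ bounds for polynomials. Gressman and Xiao \cite{GX} proved $L^\infty$ estimates which are sharp for sufficiently degenerate phases. For $\kappa\ge2$, Niepla, O'Neill and Zeng \cite{NOZ} obtained explicit $L^2$ exponents under a determinant hypothesis on the phase.

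\subsection{Results}
We find the best exponent, with no hypothesis on the phase or on the dimension.

\begin{theorem}\label{end}
Let $\kappa\ge1$ and $d\ge3$. Then \eqref{main} holds with $p_1=p_2=p_3=2$ and $\eps=\frac1{2d}$. If $d\ge5$, it also holds with $p_1=p_2=p_3=\infty$ and $\eps=\frac1d$.
\end{theorem}

\begin{theorem}\label{all}
Let $\kappa\ge1$, $d\ge3$, and $p_j\in[1,\infty]$ with $\sum_j1/p_j\le2$. Put
$$\eps_*=\min\Big\{\frac1d,\ \ \frac1d\Big(2-\sum_j\frac1{p_j}\Big),\ \ \frac1{d-1}\Big(1-\max_j\frac1{p_j}\Big)\Big\}.$$
Then \eqref{main} holds for every $\eps<\eps_*$. If $\eta\not\equiv0$, it fails for every $\eps>\eps_*$.
\end{theorem}

In particular both exponents in Theorem~\ref{end} are optimal. For $\kappa=1$ that theorem is close to the results of \cite{Xi,DSY,GX}. Interpolating it with Young's inequality gives \eqref{main} with $\eps=\eps_*$ whenever $1/p_i+1/p_j\ge1$ for all $i\ne j$. We do not know whether $\eps=\eps_*$ is always admissible.

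When $\kappa\ge2$, a nondegenerate phase can be degenerate on every planar slice. We show that, modulo degenerate terms, such phases have degree at most four, and we treat them separately. The case $d=3$ of Theorem~\ref{all} is the only one which uses incidence geometry. It rests on the Furstenberg estimates of Ren and Wang \cite{RW} and Wang and Wu \cite{WW1,WW2}, and on the high-low method of Guth, Solomon and Wang \cite{GSW}. Our anisotropic boxes and branching functions follow Cohen, Pohoata and Zakharov \cite{CPZ}. Furstenberg estimates were combined with wave packets in \cite{WW1,Wu}, and expansions of packets through successive scales also appear in \cite{L6}.

Implicit constants may depend on $\kappa,d,\pi_j,\eta$, the exponents, and fixed bounded sets.

\section{First reduction}\label{first}

As in \cite[\S2]{CO}, we may take $z=(x,y)$ and $\pi_1z=x$, $\pi_2z=y$, $\pi_3z=x+y$. In the variables $x,y,-x-y$ the three functions play symmetric roles. Let $\Lambda$ be the form without the factor $\eta$, acting on functions supported in a fixed bounded set. By Young's inequality we may assume that $\lambda=\|P\|_{nd}\ge2$. Degenerate terms in $P$ can be absorbed into the $f_j$.

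\subsection{Localization}
Let $Q$ be a cube of side $r\le1$ with sides parallel to the axes. Its indicator function can be absorbed into $f_1,f_2$; call the resulting form $\Lambda_Q$. The pullback $P_Q$ of $P$ to the unit cube satisfies $\|P_Q\|_{nd}\gtrsim\lambda r^d$. We say that $Q$ has \emph{gain} $\delta$ if the form on the unit cube with phase $P_Q$ has norm $O(\delta)$. If boundedly overlapping cubes of side $r$, with union $T$, all have gain $\delta$, then
\begin{equation}\label{loc}
\sum_Q|\Lambda_Q|\lesssim\delta\int_T\prod_jF_j\circ\pi_j .
\end{equation}
Here $F_j$ is the local $L^{p_j}$ average of $f_j$ over balls of radius $Cr$, so $\|F_j\|_{p_j}\lesssim\|f_j\|_{p_j}$.

A bounded set is \emph{$r$-thin} if it is a union of $O(1)$ sets, each of which meets all lines parallel to some coordinate axis in measure $O(r)$. For such $T$,
\begin{equation}\label{thin}
\int_T\prod_jF_j\circ\pi_j\lesssim r^{1-1/p}\prod_j\|F_j\|_p,\qquad 2\le p\le\infty .
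\end{equation}
For $p=\infty$ this is clear. For $p=2$, if the axis lies in the nullspace of $\pi_1$, bound the integral by $(\int_TF_1^2)^{1/2}\|F_2\|_2\|F_3\|_2$; the case of $\pi_2$ is the same. Now interpolate.

If $W$ is a polynomial of degree $\le m$, then bounded parts of $\{|W|<Cr|\partial_iW|\}$ are $r$-thin, since on each line this set lies within $O(r)$ of the complex roots of $W$. Applying this to all derivatives of $W$ shows that $\{|W|\le r^m\|W\|\}$ is $r$-thin too, when $W\ne0$ and $m\ge1$.

\subsection{The cutoff}
By Littlewood--Paley decomposition, $\eta=\sum_r\sum_Qr\,\eta_Q$, where $r\le1$ is dyadic and the $\eta_Q$ are normalized smooth bumps on boundedly overlapping cubes of side $r$. Expand $\eta_Q$ in a Fourier series and absorb the characters into $f_1,f_2$. By \eqref{loc}, if every cube of side $r$ has gain $\delta_r$, then
\begin{equation}\label{cut}
|I|\lesssim\Big(\sum_rr\,\delta_r\Big)\prod_j\|f_j\|_{p_j}.
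\end{equation}
So an estimate for $\Lambda$ with exponent $\eps<1/d$ implies the same estimate for $I$.

\subsection{The exponents}
The positive part of Theorem~\ref{all} reduces to the following statement.

\begin{proposition}\label{edge}
Let $\frac1{2d-3}\le\gamma\le\frac1d$ and $\frac1p=1-(d-1)\gamma$. Then $|\Lambda|\lesssim\lambda^{-\gamma+\eps}\prod_j\|f_j\|_p$ for every $\eps>0$.
\end{proposition}

Indeed, if $\eps_*\ge\frac1{2d-3}$, take $\gamma=\eps_*$ and note that $p_j\ge p$. Otherwise take $\gamma=\frac1{2d-3}$ and $a=\eps_*/\gamma$. The definition of $\eps_*$ shows that the numbers $\theta_j=(1-a)^{-1}\max(0,1/p_j-a/p)$ satisfy $\theta_j\le1$ and $\sum\theta_j\le2$. Interpolate the proposition with Young's inequality for the exponents $1/\theta_j$.

\section{Local estimates}

For $a\in\R^\kappa$ put $X_a=a\cdot\nabla_x$, $Y_a=a\cdot\nabla_y$ and $Z_a=X_a-Y_a$. Define
$$H_P(a,b,c)=X_aY_bZ_cP,\qquad D_a=X_aY_aZ_a,\qquad \Omega_{ij}=\partial_{x_i}\partial_{y_j}-\partial_{x_j}\partial_{y_i}.$$
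These operators annihilate degenerate polynomials. Permuting the three functions permutes the arguments of $H_P$, up to sign. When $\kappa=1$ we write $D=\partial_x\partial_y(\partial_x-\partial_y)$. The next lemma is proved in \S\ref{algebra}.

\begin{lemma}\label{alg}
\emph{(i)} $P$ is degenerate if and only if all $D_aP$ and all $\Omega_{ij}P$ vanish identically.

\emph{(ii)} If all $D_aP$ vanish identically, then $H_P$ is an affine tensor-valued function of $(x,y)$ whose linear part does not have rank one. If moreover $H_P\equiv0$, then each $\Omega_{ij}P$ is constant.

\emph{(iii)} Let $T\ne0$ be a trilinear form with $T(a,a,a)\equiv0$. After a permutation of the arguments, $T(\cdot,\cdot,c)$ has rank at least two for some $c$.
\end{lemma}

The following is the Cauchy--Schwarz argument of \cite{Li,GX}. A ``dilate'' is always a concentric dilate by a large fixed factor.

\begin{lemma}\label{cs}
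\emph{(a)} Let $\kappa=1$, and let $f_j$ be supported in intervals $I_j$ of lengths $r_1\le r_2\le r_3\le2r_2$. Suppose that $|DP|\approx\mu$ on a dilate of $I_1\times I_2$. If $0\le\gamma\le\frac14$ and $\theta=\frac1p\le\min(1-3\gamma,\frac{1-\gamma}2)$, then
$$|\Lambda|\lesssim r_1^{1-\theta}r_2^{1-2\theta}(\mu r_1^2r_2)^{-\gamma}\prod_j\|f_j\|_p.$$

\emph{(b)} Let $\kappa\ge1$. If a component of $H_P$ has size $\approx\mu$ on a dilate of the unit cube, then that cube has gain $\mu^{-1/4}$ in $L^3$. If $|D_aP|\approx\mu$ there, for a unit vector $a$, then it has gain $\mu^{-1/6}$ in $L^2$.
\end{lemma}

\begin{proof}
Put $P_t=P(x+t,y-t)-P(x,y)$, $F_t=f_1(\cdot+t)\overline{f_1}$ and $G_t=f_2(\cdot-t)\overline{f_2}$. Then
\begin{equation}\label{TT}
|\Lambda|^2\lesssim\|f_3\|_2^2\int\Big|\iint e^{iP_t}F_t(x)G_t(y)\,dx\,dy\Big|\,dt .
\end{equation}
In (a) only $|t|\le r_1$ contributes, and $|\partial_x\partial_yP_t|\approx\mu|t|$. Since $P_t$ has bounded degree, H\"ormander's theorem \cite[Ch.~IX]{St} bounds the inner integral by $C(\mu|t|)^{-1/2}\|F_t\|_2\|G_t\|_2$. Hence $|\Lambda|\lesssim r_1r_2(\mu r_1^2r_2)^{-1/4}$ if the $f_j$ have $L^4,L^4,L^2$ averages at most one over the $I_j$. The same holds with $f_2,f_3$ interchanged. Also $|\Lambda|\lesssim r_1r_2$ for $L^1,L^2,L^2$ averages. Interpolation with weights $2\gamma,2\gamma,1-4\gamma$ gives (a).

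For the first claim of (b), let the component be $H_P(a,b,c)$. Use \eqref{TT} with translations by $tc$, and apply H\"ormander's theorem in the directions $a$ and $b$, freezing the other variables. This gives gain $\mu^{-1/4}$ in $L^4\times L^4\times L^2$. Interpolate its three permutations.

For the second claim, freezing the variables orthogonal to $a$ and using Young's inequality reduces matters to $\kappa=1$. In \eqref{TT}, use $\|F_t\|_1\le\|f_1\|_2^2$ for $|t|\le\mu^{-1/3}$. For the other $t$ use H\"ormander's bound and $\int\|F_t\|_2^2\,dt=\|f_1\|_2^4$. Treat $G_t$ likewise.
\end{proof}

\begin{lemma}\label{om}
If $\|P\|_{nd}\lesssim\mu$, and $|\Omega_{ij}P|\ge\mu$ on a dilate of the unit cube, then that cube has gain $\mu^{-1/2}$ in $L^2$.
\end{lemma}

\begin{proof}
By freezing variables we may assume that $\kappa=2$, and that $P=\mu P_0$ with $P_0$ bounded. Put $h=\mu^{-1/2}$ and write $1=h^{-4}\int\psi((\cdot-z)/h)\,dz$ with $\psi\in C_0^\infty$. Once the linear Taylor polynomial of $P$ at $z$ is factored out, each piece has a normalized smooth amplitude at scale $h$. Its Fourier coefficients decay rapidly, uniformly in $z$, and each term only modulates $f_1$ and $f_2$. By Plancherel's theorem it therefore suffices to bound
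$$h^{-4}\mu^2\iiint V_1(x,\zeta-\nabla_xP_0)\,V_2(y,\zeta-\nabla_yP_0)\,V_3(x+y,-\zeta)\,dx\,dy\,d\zeta ,$$
where $V_j(x,\xi)=|\int f_j(x+s)\chi(s/h)e^{-i\mu\xi\cdot s}ds|$ for a fixed bump $\chi$. We have $\|V_j\|_2\approx h\mu^{-1}\|f_j\|_2$.

Let $N=(\partial_{x_k}\partial_{y_l}P_0)$. The differentials of the three maps $\R^6\to\R^4$ have kernels $\{(0,b,Nb)\}$, $\{(a,0,N^Ta)\}$ and $\{(c,-c,0)\}$. Their sum is direct, uniformly so, because $|\det(N-N^T)|\ge1$. Bennett and Bez \cite[Theorem 1.3]{BB} proved that three $C^{1,\beta}$ submersions whose kernels form a direct sum decomposition satisfy a local $L^2\times L^2\times L^2$ inequality. The neighborhood and the constant depend only on the $C^{1,\beta}$ bounds and the transversality. Unit cubes in $\zeta$ have boundedly overlapping images, so the local bounds can be summed. The result is $h^{-4}\mu^2(h/\mu)^3=\mu^{-1/2}$.
\end{proof}

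\section{Proof of Theorem~\ref{end}}

Let $W$ run over the polynomials $\Omega_{ij}P$ and $D_aP$, where $a$ belongs to a finite set of unit vectors on which no nonzero cubic form vanishes. Let $o(W)\in\{2,3\}$ be the order of the corresponding operator. Put
$$\mu_0(z,r)=\max_Wr^{o(W)}|W(z)|,\qquad \mu_1(z,r)=\max_{W,\ \alpha\ne0}r^{o(W)+|\alpha|}|\partial^\alpha W(z)|.$$
By Lemma~\ref{alg}(i), $\mu_0+\mu_1\approx\|P_Q\|_{nd}\gtrsim\lambda r^d$ for the cube $Q$ of center $z$ and side $r$. Call $Q$ good if $\mu_0\ge C_0\mu_1$, where $C_0$ is a large constant. Starting with unit cubes, subdivide dyadically until the cube is good or $r\le\lambda^{-1/d}$.

On a dilate of a good cube, the $W$ which realizes $\mu_0$ satisfies $r^{o(W)}|W|\approx\|P_Q\|_{nd}$. By Lemmas~\ref{cs}(b) and \ref{om}, the cube has gain $(\lambda r^d)^{-1/6}$ in $L^2$ and $(\lambda r^d)^{-1/4}$ in $L^\infty$. If $o(W)=2$, the second gain is available in $L^2$ as well. These bounds persist when the factor $\eta$ is included. To see this, apply \eqref{cut} on the rescaled cube: the hypotheses of the two lemmas pass to subcubes of side $\rho$, with $\mu$ reduced by a factor no worse than $\rho^3$.

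If a cube of side $r$ is not good, Taylor's formula gives $\mu_0\lesssim\mu_1$ at all of its points. Each point therefore satisfies $|\partial^\alpha W|<Cr|\partial_i\partial^\alpha W|$ for some $W,\alpha,i$. Thus the stopping cubes of side $r$ have an $r$-thin union. By \eqref{loc} and \eqref{thin}, the $L^2$ and $L^\infty$ norms of $I$ are bounded by constant multiples of
$$\sum_{\lambda^{-1/d}\lesssim r\le1}r^{1/2}(\lambda r^d)^{-1/6}\qquad\text{and}\qquad\sum_{\lambda^{-1/d}\lesssim r\le1}r\,(\lambda r^d)^{-1/4}.$$
The first sum is $O(\lambda^{-1/(2d)})$ if $d\ge4$, and the second is $O(\lambda^{-1/d})$ if $d\ge5$.

If $d=3$, then $D_aP$ and $\nabla\Omega_{ij}P$ are constant. If some $D_aP$ realizes $\mu_0$ on one good cube, then all cubes are good and only $r=1$ occurs. Otherwise $o(W)=2$ on every good cube, and the exponent $1/6$ in the first sum may be replaced by $1/4$. In both cases we obtain $O(\lambda^{-1/6})$. \qed

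\section{The planar case, \texorpdfstring{$d\ge4$}{d at least 4}}

We prove Proposition~\ref{edge} for $\kappa=1$ and $d\ge4$. Put $\theta=1/p$ and $\sigma=1-2\theta-\gamma$. The range of $\gamma$ ensures that Lemma~\ref{cs}(a) applies, and that $\sigma\ge0$ and $\sigma+3\theta\ge1$. Let $\mathcal C(v)$ be the best constant in
$$|\Lambda|\le\mathcal C(v)\,\lambda^{-\gamma}\big(|I_1|+|I_2|+|I_3|\big)^\sigma\prod_j\|f_j\|_p$$
for functions supported in intervals $I_j$ such that the box $I_1\times I_2\times I_3$ has volume at most $v$. After relabeling, and shortening the longest interval, we may assume that the lengths satisfy $r_1\le r_2\le r_3\le2r_2$. Lemma~\ref{cs}(a) with $\gamma=0$, which needs no hypothesis on $P$, gives $\mathcal C(\lambda^{-3})\lesssim1$. We claim that for every large integer $N$,
\begin{equation}\label{rec}
\mathcal C(v)\le C_N+C\,\mathcal C(Cv/N),
\end{equation}
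with $C$ independent of $N$. Iterating $O(\log\lambda/\log N)$ times then proves the proposition.

The supremum $\mu$ of $|DP|$ on $I_1\times I_2$ is $\gtrsim\lambda r_1^{d-3}$. Divide each $I_j$ into $N$ equal steps. Rescale $I_1\times I_2$ to the unit square, and let $\Gamma$ be the part of the curve $|DP|=c_N\mu$ in a dilate of that square. If $c_N$ is small, then $|DP|$ exceeds $c_N\mu$ somewhere on every disc of radius $1/N$. Hence every point with $|DP|\le c_N\mu$ lies within $1/N$ of $\Gamma$. The set $\Gamma$ consists of $O(1)$ points and arcs, along each of which $x$, $y$ and $x+y$ are monotone.

Travel along an arc, and cut it as soon as all three of these quantities have changed by at least one step. Enclose each piece in a box made of grid cells, enlarged by $C$ steps in each direction. Each box has a side of $O(1)$ steps, so its volume is $O(v/N)$. By monotonicity, the boxes split into $O(1)$ families, each of which has pairwise disjoint projections to each of the three axes. The intersections formed by taking one box from each of several families share this property. By inclusion--exclusion and H\"older's inequality, the union of all the boxes contributes at most $C\,\mathcal C(Cv/N)$.

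On a dilate of each remaining cell which contributes to $\Lambda$, we have $|DP|\approx_N\mu$. Since $1-\theta=(d-1)\gamma$, Lemma~\ref{cs}(a) bounds the norm of its contribution by
$$C_Nr_1^{1-\theta}r_2^{1-2\theta}(\lambda r_1^{d-1}r_2)^{-\gamma}=C_N\lambda^{-\gamma}r_2^\sigma .$$
There are at most $N^3$ cells, so \eqref{rec} follows.

\section{Second reduction: cubic phases}

Let $\kappa=1$ and $d=3$, so that $p=3$ and $\gamma=1/3$. We may assume that $P=R^3P_0$, with $P_0=x^2y/2$ and $R$ large. We must prove that $|\Lambda|\lesssim R^{-1+\eps}\prod\|f_j\|_3$. In this section the problem is reduced to one about Lipschitz functions.

\subsection{Wave packets}
Let $\M$ be the set of $z=(x,y,\xi,\zeta)$ with $\xi+\zeta=xy$ and $x,y$ bounded. A \emph{type} is a triple $(u,w,v)\in[0,\frac32]^2\times[0,2]$ with $v\le u+w$. The \emph{box} of this type centered at $z$ consists of the $z'\in\M$ with
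$$|x'-x|\le R^{-u},\qquad|y'-y|\le R^{-w},\qquad|\xi'-\xi-y(x'-x)|\le R^{-v}.$$
Boxes of a given type are the balls of a doubling quasi-metric. Up to constants, the definition is symmetric under $(x,\xi,u)\leftrightarrow(y,\zeta,w)$.

For $\frac32\le v\le2$, an \emph{$f$-packet of level $v$} at $z$ is a function
$$\psi(x+s)=R^{(3-v)/2}\phi(R^{3-v}s)\,e^{iR^3(\xi s+ys^2/2)},$$
with $\phi$ in a fixed bounded subset of $C_0^\infty$. We call $y$ its slope. Moving $z$ within a box of type $(3-v,2v-3,v)$ only changes $\phi$. We define $g$-packets by the symmetry above.

\begin{proposition}\label{pack}
Let $f,g$ have bounded support and $\|f\|_3=\|g\|_3=1$. Let $Z\subset\M$ have $O(1)$ points in each box of type $(1,1,2)$. For $z\in Z$, let $A(z)$ and $B(z)$ be the moduli of the inner products of $f$ and $g$ with an $f$-packet and a $g$-packet of level $2$ at $z$. Then for every $\eps>0$,
$$\sum_{z\in Z}AB\min(A,B)\lesssim R^{-1/2+\eps}.$$
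\end{proposition}

Let us deduce the desired bound. Use coordinates with $x_1+x_2+x_3=0$, and a smooth partition of unity at scale $1/R$. At each center, write the quadratic Taylor polynomial of $P_0$ as a constant minus $\sum_j(\xi_js_j+q_js_j^2/2)$, where $\sum s_j=0$. The $q_j$ are unique, and the $\xi_j$ are unique up to a common additive constant. The cubic remainder belongs to the amplitude, which we expand in a Fourier series as before. Plancherel's theorem produces an integral over the additive constant, which is an average of sums over cosets of $R^{-2}\Z$. Thus it suffices to bound
$$R^{-1/2}\sum A_1A_2A_3,$$
where $A_j$ is the modulus of the inner product of $f_j$ with a packet of level $2$, position $x_j$, frequency $\xi_j$ and slope $q_j$.

Split the sum according to which two factors $A_i,A_j$ are largest. In the coordinates $x_i,x_j$ we have $\xi_i-\xi_j=W$, $q_i=\partial_iW$ and $q_j=-\partial_jW$, where $W=(\partial_j-\partial_i)P_0$. After interchanging $i$ and $j$ if necessary, $W=x_ix_j+a(x_i)-b(x_j)$ with $a,b$ quadratic. Apply Proposition~\ref{pack} with $f=f_ie^{-iR^3\int a}$ and $\bar g=f_je^{-iR^3\int b}$, taking $\xi=\xi_i-a$ and $\zeta=b-\xi_j$. The total is $O(R^{-1+\eps})$.

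\subsection{Branching functions}
Put $h(w)=\min(2,\frac{3+w}2)$. We abbreviate $n(u,w,u+w)$ to $n(u,w)$.

\begin{lemma}\label{model}
Suppose that Proposition~\ref{pack} fails. Then there are a sequence $R\to\infty$, probability measures $\nu=\nu_R$ on $\M$, a Lipschitz function $n$ on the types, and Lipschitz functions $m_f,m_g$ on $[\frac32,2]$, with the following properties.
\begin{itemize}
\item[(a)] Every box of type $(u,w,v)$ centered in the support of $\nu$ has measure $R^{-n(u,w,v)+o(1)}$.
\item[(b)] $M_f(w,v):=m_f(v)+n(3-v,w,v)$ is nonincreasing in $v\in[\frac32,h(w)]$.
\item[(c)] With $X(v)=n(3-v,\frac32,2)$, we have $m_f(v')-m_f(v)\le2(X(v)-X(v'))-(v'-v)$ for $v\le v'$.
\item[(d)] $3M_f(0,\frac32)-n(u,0)+u\le0$ for $0\le u\le\frac32$.
\item[(e)] $E:=1+2n(1,1)+m_f(2)+m_g(2)+\min(m_f(2),m_g(2))>0$.
\end{itemize}
The symmetric versions of \emph{(b)--(d)} hold for $g$.
\end{lemma}

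By (a) and a count of sub-boxes, the increment of $n$ in one variable over an interval lies between zero and the length of the interval. Moreover, this increment is a nonincreasing function of the other two variables. We call the last fact \emph{submodularity}.

\begin{proof}
Bessel's inequality gives $\sum A^2+\sum B^2\lesssim R$, so terms with $\min(A,B)\le R^{-2}$ are negligible. By pigeonholing we may assume that $A\approx\alpha$ and $B\approx\beta$ on $Z$, with $|Z|\alpha\beta\min(\alpha,\beta)\ge R^{-1/2+\eps_0}$ for a fixed $\eps_0>0$. Take levels and types in a grid of mesh $k=2^{-l}$. We let $k\to0$ so slowly that any factor $(\log R)^{C_k}$ is $R^{O(k^2)}$. In this proof $\lessapprox$ allows factors $R^{O(k^2)}$, and a box is \emph{enlarged} by such a factor.

\emph{Chains of packets.} For each level $v<2$ and slope $y_0\in R^{3-2v}\Z$, windowed Fourier series give a Parseval frame $\{\psi_p\}$ of packets. Write $f=\sum c_p\psi_p$, and let $f_{y_0,a}$ be the part with $|c_p|\approx a$, for $a$ dyadic. Given a packet $\psi_q$ of level $v+k$, choose $y_0$ nearest to its slope $y_q$. The inner product $\langle\psi_p,\psi_q\rangle$ is $O(R^{-k/2})$. It vanishes unless $|x_p-x_q|\lesssim R^{v+k-3}$, and it decays rapidly in $R^v|\xi_p-\xi_q-y_q(x_p-x_q)|$. Hence there is $a\ge R^{-k}|\langle f,\psi_q\rangle|$ such that
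$$|\langle f,\psi_q\rangle|\lesssim\log R\ |\langle f_{y_0,a},\psi_q\rangle|.$$
Fix such an $a$. The \emph{children} of $q$ are the $p$ with $|c_p|\approx a$,
$$|x_p-x_q|\le R^{k^2+v+k-3}\quad\text{and}\quad|\xi_p-\xi_q-y_q(x_p-x_q)|\le R^{k^2-v}.$$

Choose $z\in Z$ uniformly at random. Starting from its $f$-packet, pass repeatedly to a uniformly chosen child, down to level $\frac32$. Let $x^*$ be the final position. Do the same independently for $g$, obtaining $y^*$. Let $z^*\in\M$ have coordinates $x^*$, $y^*$ and $\xi+y(x^*-x)$. The $f$-packet of level $v$ in the chain lies in the enlarged box of type $(3-v,2v-3,v)$ about $z^*$, and symmetrically for $g$.

For each grid type, partition $\M$ into cells comparable to boxes. Restrict to an event of probability $(\log R)^{-C_k}$ on which three kinds of quantities are constant up to a factor $2$: the sizes $a_v$ of the coefficients in the chains, the numbers $N_v$ of children of level $v$, and the probability of the cell of each type containing $z^*$. Next consider two kinds of classes of outcomes: the cells, and the classes obtained by fixing $z$, one whole chain and an initial part of the other. Repeatedly delete any class in which the surviving proportion is below $(\log R)^{-C_k'}$. If $C_k'$ is large, at most half of the event is lost. Let $\nu$ be the conditional law of $z^*$. Then (a) holds on the grid, for a function $n$ depending on $R$, with error $O(k^2)$ in the exponent.

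\emph{The inequalities.} Put $m_f(v)=2\log_Ra_v$, with $a_2=\alpha$, and write $r=3-v$. Fix $z$, the $g$-chain, and the $f$-chain down to level $v+k$. Then $\gtrapprox N_v$ children survive. They yield $\gtrapprox N_v$ points $z^*$ which are $R^{-r}$-separated in $x$ and lie in one enlarged box of type $(r-k,\frac32,2)$. Therefore $N_v\lessapprox R^{X(v)-X(v+k)}$. The triangle inequality gives $a_{v+k}\lessapprox R^{-k/2}N_va_v$. This is (c) for one step, with error $O(k^2)$.

Let $w\ge2(v+k)-3$. A box of type $(r-k,w,v)$ yields $\gtrapprox R^\Delta$ almost orthogonal packets of level $v+k$ from the chains, where $\Delta=n(r-k,w,v+k)-n(r-k,w,v)$. At the cost of a factor $R^{O(k^2)}$, we may assume that they select the same $y_0$ and lie in one box of type $(r-k,2v+2k-3,v)$. Up to negligible errors, only the children of one of them then contribute to their inner products with $f_{y_0,a_v}$. Bessel's inequality gives $R^\Delta a_{v+k}^2\lessapprox N_va_v^2$. By submodularity, $N_v\lessapprox R^{n(r,w,v)-n(r-k,w,v)}$. This is (b) for one step.

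Each box of type $(u,0,u)$ accounts for packets of level $\frac32$ whose squared coefficients add up to about $\mu=R^{M_f(0,3/2)-n(u,0)}$. Summing over the boxes above an interval $J$ of length $R^{-u}$, with $J^*$ its enlargement, we get
$$\sum\mu^{3/2}\le\Big(\sum\mu\Big)^{3/2}\lessapprox\Big(\int_{J^*}|f|^2\Big)^{3/2}\lessapprox R^{-u/2}\int_{J^*}|f|^3 .$$
Summation over $J$ gives (d). Since $|Z|\lessapprox R^{n(1,1)}$, we also have $E\ge2\eps_0-O(k^2)$.

Finally replace $m_f(v)$ by $\min_{v'\ge v}(m_f(v')+v'-v)$, and likewise for $g$. This does not increase $m_f$, preserves $m_f(2)$ and the one-step inequalities, and makes $m_f$ Lipschitz. The errors in $O(1/k)$ steps add up to $O(k)$. Pass to a subsequence on which all the functions converge uniformly.
\end{proof}

\subsection{Incidence estimates}
A family of $\delta$-separated points or lines is \emph{$t$-spread} if each ball of radius $\rho\ge\delta$ contains at most a fraction $\delta^{-o(1)}\rho^t$ of it. Let $L$ be a $\delta$-separated family of lines, each carrying a set of $\delta$-squares in the unit square. Let $S$ be the set of all these squares. We use three theorems.
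\begin{itemize}
\item[(RW)] If $L$ is $t$-spread and each line carries an $s$-spread set, $s>0$, then $\#S\ge\delta^{o(1)-\min(s+t,(3s+t)/2,s+1)}$ \cite[Theorem 4.1]{RW}.
\item[(WW)] Suppose that balls of radius $\rho\ge\delta$ contain $O(\rho/\delta)$ lines of $L$, and that each line carries a $c$-spread set of $N$ squares, with $c>0$ fixed. Then $\#S\ge\delta^{1/2+o(1)}N^{3/2}\#L$ \cite[Theorem 2.1]{WW1}, \cite[\S1]{WW2}.
\item[(HL)] Let $i(\rho)$ count the pairs in $S\times L$ at distance $O(\rho)$. If $K=\delta^{-c}$ with $0<c\le1$ fixed, then $i(\delta)\le\delta^{-o(1)}\big[(K\delta^{-1}\#S\,\#L)^{1/2}+K^{-1}i(K\delta)\big]$ \cite{GSW}, \cite[\S2]{RW}.
\end{itemize}

A box of type $(u,w,u+w)$ can be rescaled to unit size by an affine map preserving $\xi+\zeta=xy$. With $\delta=R^{-k}$ and $v=u+w+k$, its sub-boxes of type $(u+k,w,v)$ become $\delta$-squares in the $(x,\xi)$-plane. Those of type $(u,w+k,v)$ become $\delta$-neighborhoods of lines $\xi=yx-\zeta$. We let a line carry a square if the two sub-boxes share a point of the support of $\nu$.

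Let $T_1,T_2$ be the lower right derivatives of $n(\cdot,w)$ at $u$ and of $n(u,\cdot)$ at $w$. Call $s$ an \emph{$x$-exponent} at $(u,w)$ if $n(u+t,w+k,v)-n(u,w+k,v)\ge st$ for all small $k$ and $0\le t\le k$. Define $y$-exponents symmetrically. By (a) and (RW), a positive $x$-exponent $s$ satisfies
\begin{equation}\label{F1}
T_1\ge\min\big(s+T_2,\ \tfrac12(3s+T_2),\ s+1\big),
\end{equation}
and symmetrically for $y$-exponents. If there is a positive $y$-exponent, the symmetric inequality gives $T_2\ge T_1/2$, because $T_1\le2$. Inserting this into \eqref{F1}, we find that in this case
\begin{equation}\label{F2}
T_1\ge2s\quad\text{for every $x$-exponent $s$.}
\end{equation}

Next fix $k$, and suppose that $\Delta(t)=n(u+k,w+t,v)-n(u+k,w,v)$ satisfies $\Delta(t)\ge ct$ on $[0,k]$ for some $c>0$. Then
\begin{equation}\label{F3}
2n(u,w+k)\ge2n(u',w)+2(u-u')+k+3\Delta(k)\quad\text{for some }u'\in[u,u+k].
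\end{equation}
To see this, let $\Gamma$ be the maximum over $u'$ of $n(u+k,w)-n(u',w)-(u+k-u')$. A random selection of a fraction $R^{-\Gamma-o(1)}$ of the squares has $O(\rho/\delta)$ members in each ball of radius $\rho$; see \cite[\S2]{Wu}. Apply (WW) in the dual plane, with $N=R^{\Delta(k)+o(1)}$.

\section{The end of the proof for cubic phases}

We show that the conclusions of Lemma~\ref{model} are contradictory. Let
$$\K=\{(u,w):u,w\ge0,\ 2u+w\le3,\ u+2w\le3\}.$$
A point of $\K$ is \emph{inner} if the last two inequalities are strict. Put $M_f(w)=M_f(w,h(w))$, and define $M_g(u)$ symmetrically. By (b) we have $M_f(w')\le M_f(w',h(w))$ for $w'\ge w$. Submodularity then gives
\begin{equation}\label{inc}
M_f(w')-M_f(w)\le n(u,w',u+w)-n(u,w)\le w'-w\qquad((u,w)\in\K,\ w\le w'\le\tfrac32),
\end{equation}
and symmetrically for $M_g$. In particular, at an inner point any number below the lower right derivative of $M_f$ is a $y$-exponent. Define
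$$\Psi_f=3M_f(w)-n(u,w)+u,\qquad\Psi_g=3M_g(u)-n(u,w)+w .$$

\begin{lemma}\label{side}
On the side $u+2w=3$ of $\K$ we have $2\Psi_f+\Psi_g\ge3E$. On the side $2u+w=3$ we have $\Psi_f+2\Psi_g\ge3E$.
\end{lemma}

\begin{proof}
On the first side, $w\ge1$ and $v=u+w=h(u)$. Hence $\frac13(2\Psi_f+\Psi_g)=2M_f(w)+m_g(v)+v-1$. Now
$$M_f(w)-M_f(1)=n(1,w,2)-n(1,1,2)\ge n(\tfrac32,w,2)-n(\tfrac32,1,2).$$
By (c) for $g$, the quantity above is at least $2M_f(1)+m_g(2)+1\ge E$. The other side is symmetric.
\end{proof}

\begin{lemma}\label{prop}
Suppose that $M_f$ has positive lower right derivative at $w_0$. Then the maximum of $G=3M_f(w)-2n(u,w)+2u+w$ over $\K\cap\{w\ge w_0\}$ is attained on the line $w=w_0$.
\end{lemma}

\begin{proof}
Drop the subscript $f$. Put $\widetilde M(u,w)=M(w,\max(u+w,h(w_0)))$, and define $\widetilde G$ by using $\widetilde M$ in place of $M(w)$. By (b), $\widetilde G\ge G$, with equality when $w=w_0$. For $\eps>0$ let
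$$\Theta(w)=\max_{u:\,(u,w)\in\K}\big[\widetilde G(u,w)-\eps(u+w)\big].$$
It suffices to prove that $\Theta\le\Theta(w_0)$. If not, the points at which the Lipschitz function $\Theta$ exceeds all its earlier values form a set of positive measure. Choose such a point $w_*>w_0$ with $w_*\ne1$. If $w_*<1$, we may also require $m$ and $X$ to be differentiable at $h(w_*)$. Let $u_*$ be a maximizer, and put $v_*=u_*+w_*$.

\emph{Step 1: $2u_*+w_*<3$.} Otherwise $w_*<1$ and $v_*=h(w_*)$. Write $\widetilde G=\widetilde M+2F+w$, where $F=\widetilde M-n+u$. Replace $u_*$ by $u_*-k$ with $k$ small. By (b), $\widetilde M$ does not decrease. By submodularity, differentiability and (c),
\begin{align*}
F(u_*-k,w_*)&\ge m(v_*-k)+X(v_*-k)-X(v_*+k)+u_*-k\\
&\ge m(v_*)+u_*-o(k)=F(u_*,w_*)-o(k).
\end{align*}
The penalty term improves by $\eps k$, contradicting the choice of $u_*$.

\emph{Step 2.} Put $w_1=\max(w_0,2v_*-3)$, so that $w_1<w_*$ by Step 1. On $[w_1,w_*]$ consider the nondecreasing function $\varphi(w)=M(w,h(w_1))$. We have $\varphi(w_*)=\widetilde M(u_*,w_*)$, and $\varphi(w)\le\widetilde M(u,w)$ whenever $u+w\le v_*$.

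Suppose that $\varphi$ is not constant. Minimizing $\varphi(w)-cw$ for a small $c>0$ gives $w_2\in[w_1,w_*)$ such that $\varphi(w_2+t)-\varphi(w_2)\ge ct$ for $0\le t\le k:=w_*-w_2$. Since $u_*+k\le3-h(w_1)$ and $v_*\le h(w_1)$, submodularity shows that \eqref{F3} applies at $(u_*,w_2)$, with $\Delta(k)\ge\varphi(w_*)-\varphi(w_2)$. It gives $\widetilde G(u',w_2)\ge\widetilde G(u_*,w_*)$ for some $u'\le v_*-w_2$. Then $\Theta(w_2)\ge\Theta(w_*)$, a contradiction.

So $\varphi$ is constant. Since $\varphi(w)\ge M(w)$, with equality at $w_1$, the hypothesis forces $w_1>w_0$. Hence $v_*=h(w_1)$ and $\widetilde M(u_*,w_*)=M(w_1)$.

\emph{Step 3.} Given $\delta>0$, there is $w_2\in[w_0,w_1)$ with $M(w_2)\ge M(w_1)-\delta$ at which $M$ has positive lower right derivative. Indeed, if $w_0$ does not qualify, apply the minimization of Step 2 to $M$, starting at the last point before $w_1$ where $M=M(w_1)-\delta$. Put $v_2=h(w_2)$, $u_1=3-v_*$ and
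$$Y=n(u_1,w_*,v_*)-n(u_*,w_*),\qquad\text{so that}\quad(\widetilde M-n)(u_*,w_*)=m(v_*)+Y.$$

We integrate \eqref{F2} along the line $w=w_2$. By submodularity, $x$-exponents are supplied almost everywhere by the derivative of $n(\cdot,w_*,v_*)$ on $[u_*,u_1]$, and by that of $n(\cdot,\frac32,2)$ on $[u_1,3-v_2]$. Using also (c), we get
\begin{align*}
n(u_1,w_2)-n(u_*,w_2)&\ge2Y,\\
n(3-v_2,w_2)-n(u_1,w_2)&\ge2(X(v_2)-X(v_*))\ge m(v_*)-m(v_2)+v_*-v_2 .
\end{align*}
Since $M(w_2)=m(v_2)+n(3-v_2,w_2)$ and $2v_2=3+w_2$, these inequalities yield
$$\tfrac12\big[G(u_*,w_2)+G(u_1,w_2)\big]\ge M(w_2)+2(m(v_*)+Y)+2u_*+w_*\ge\widetilde G(u_*,w_*)-\delta .$$
The average of $u+w$ at the two points on the left is at most $v_*-\frac12(w_*-w_1)$. For small $\delta$ we again obtain $\Theta(w_2)\ge\Theta(w_*)$, a contradiction.
\end{proof}

\subsection{Choice of two points}
Fix $\eps>0$ much smaller than $E$. Among the points of $\K$ with
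$$M_f(w)\le M_f(0)+\eps w,\qquad M_g(u)\le M_g(0)+\eps u,$$
let $(u_0,w_0)$ maximize $u+w$. By (d), $\Psi_f\le C\eps$ on the line $w=w_0$, and $\Psi_g\le C\eps$ on the line $u=u_0$. By Lemma~\ref{side} the point is inner. By maximality, $M_f$ and $M_g$ have positive lower right derivatives at $w_0$ and $u_0$.

Put $S=3M_f(w)+3M_g(u)-n(u,w)$. Among the points of $\K$ with $u\ge u_0$, $w\ge w_0$ and
$$S(u,w)\le S(u_0,w_0)+\eps(u+w-u_0-w_0),$$
let $(u_1,w_1)$ maximize $u+w$, and put $v_1=u_1+w_1$. We have the identities $G=2\Psi_f-3M_f+w$ and $S=\Psi_g+3M_f-w$. So Lemma~\ref{prop} and its symmetric version give
\begin{equation}\label{small}
2\Psi_f+\Psi_g\le C\eps,\qquad\Psi_f+2\Psi_g\le C\eps\qquad\text{at }(u_1,w_1).
\end{equation}
Hence this point is inner too.

Let $s_1,s_2$ be the lower right derivatives of $M_g$ at $u_1$ and of $M_f$ at $w_1$. By maximality, $3s_j\ge T_j+\eps$ for $j=1,2$. Suppose by symmetry that $T_1\le T_2$. In \eqref{F1} with $s=s_1$, neither of the first two terms can be $\le T_1$. So $T_2\ge T_1\ge s_1+1$. It follows that
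\begin{equation}\label{half}
s_1>\tfrac12,\qquad s_2>\tfrac12 .
\end{equation}

\subsection{The high-low argument}
For $v=v_1+t\le2$ put
$$u^+=\min(u_1+t,3-v),\quad w^+=\min(w_1+t,3-v),\quad u^-=v-w^+,\quad w^-=v-u^+,$$
and $L=u^++w^+-v$. Consider the condition
\begin{equation}\label{star}
M_g(u^+)-M_g(u_1)>t/2\quad\text{and}\quad M_f(w^+)-M_f(w_1)>t/2 .
\end{equation}
By \eqref{half} it holds for small $t>0$. Let $v_*$ be the supremum of the $v$ up to which it holds. For $v_1<v<v_*$, \eqref{inc} shows that $u^+-u_1>t/2$ and $w^+-w_1>t/2$, so $L>0$. It also gives
\begin{equation}\label{rich}
M_g(u^+)-M_g(u^-)+M_f(w^+)-M_f(w^-)>t-(u^--u_1)-(w^--w_1)=L .
\end{equation}
Since $L\le0$ when $v=2$, at least one inequality in \eqref{star} becomes an equality at $v_*$.

\begin{lemma}\label{low}
Put $b=n(u,w)-M_f(w)-M_g(u)$. For $v_1<v\le v_*$, both $b(u^+,w^-)$ and $b(u^-,w^+)$ are at least $b(u_1,w_1)+t$.
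\end{lemma}

\begin{proof}
By continuity we may assume that $v<v_*$. For $u+w\le v$ let $\I(u,w,v)$ be the supremum over constants $C$ of
$$\limsup_{R\to\infty}\log_R(\nu\times\nu)\big\{|x-x'|\le CR^{-u},\ |y-y'|\le CR^{-w},\ |\xi+\zeta'-xy'|\le CR^{-v}\big\},$$
and put $J(u,w,v)=\I(u,w,v)+M_g(u)+M_f(w)$. Up to constants, the set above is a union of products of a box of type $(v-w,w,v)$ in $z$ and a box of type $(u,v-u,v)$ in $z'$. It describes the incidences between squares and lines inside the boxes of type $(u,w,u+w)$. Note that
$$J(u_1,w_1,v)\le J(u_1,w_1,v_1)=-b(u_1,w_1).$$

Write $n_1=n(u^+,w^-)$ and $n_2=n(u^-,w^+)$. Each box of type $(u^+,w^+,v)$ centered in the support gives one incidence, so
\begin{equation}\label{lower}
\I(u^-,w^-,v)\ge n(u^+,w^+,v)-n_1-n_2 .
\end{equation}
By \eqref{inc}, it follows that $-J(u^-,w^-,v)$ is at most $b(u^+,w^-)$ and at most $b(u^-,w^+)$. It therefore suffices to show that $J(u^-,w^-,v)+v$ is nonincreasing on $(v_1,v_*)$.

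Apply (HL) with $\delta=R^{-L}$ and $K=R^k$ in each box of type $(u^-,w^-,u^-+w^-)$, and sum by Cauchy--Schwarz. This gives
$$\I(u^-,w^-,v)\le\max\big\{\tfrac12(L+k-n_1-n_2),\ \I(u^-,w^-,v-k)-k\big\}.$$
By \eqref{lower}, \eqref{inc} and \eqref{rich}, the left side exceeds the first term when $k$ is small, locally uniformly in $v$. Hence $J(u^-,w^-,v)\le J(u^-,w^-,v')-k$, where $v'=v-k$.

It remains to replace $u^-,w^-$ by their values $u',w'$ at $v'$, which are no larger. For fixed $z'$, cover the relevant set of $z$ by boundedly overlapping boxes of type $(v'-w',w^-,v')$. Enlarge each of them to type $(v'-w',w',v')$. The overlap stays bounded, because all the centers have the same $y$ up to $O(R^{-w^-})$. The enlarged boxes lie in the set defining $\I(u^-,w',v')$. By \eqref{inc}, each measure has grown by a factor of at least $R^{M_f(w^-)-M_f(w')-o(1)}$. Thus $J(u^-,w^-,v')\le J(u^-,w',v')$. The symmetric argument replaces $u^-$ by $u'$.
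\end{proof}

Now take $v=v_*$, and suppose by symmetry that $M_g(u^+)-M_g(u_1)=t/2$. By \eqref{inc}, $e=u^+-u_1\ge t/2$.

If $u^+=u_1+t$, then $w^-=w_1$. Since $S=2M_f+2M_g-b$, Lemma~\ref{low} gives $S(u^+,w_1)\le S(u_1,w_1)$. This contradicts the maximality of $(u_1,w_1)$.

If $u^+=3-v$, then $(u^+,w^-)$ lies on the side $2u+w=3$. In passing from $(u_1,w_1)$ to this point, the function $\Psi_f+2\Psi_g=3(M_g-b)+u+2w$ increases by at most
$$3(t/2-t)+e+2(t-e)=t/2-e\le0 .$$
By \eqref{small}, this contradicts Lemma~\ref{side}. Proposition~\ref{pack} follows, and with it Proposition~\ref{edge} for $\kappa=1$.

\section{Higher dimensions}

We now prove Proposition~\ref{edge} for $\kappa\ge2$. By compactness we may assume that $P=\lambda P_0$, with $P_0$ in a small neighborhood of a fixed nondegenerate polynomial $P_*$.

\subsection{Case 1: $D_aP_*\not\equiv0$ for some $a$}
Rotate so that $a$ is the first coordinate vector, and write $x=(x_1,x')$, $y=(y_1,y')$. As a polynomial in $(x_1,y_1)$, $D_aP$ has a coefficient $W(x',y')$ of degree $\le d-3$ and norm $\gtrsim\lambda$. The planar case gives
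$$|\Lambda|\lesssim\iint\langle W\rangle^{-\gamma+\eps}F_1(x')F_2(y')F_3(x'+y')\,dx'\,dy',\qquad F_j(x')=\|f_j(\cdot,x')\|_p .$$
If $d=3$, then $W$ is constant and we are done. Otherwise the set where $|W|\approx\sigma\lambda$ is $\sigma^{1/(d-3)}$-thin. We have $p\ge2$ and $(1-1/p)/(d-3)>\gamma$. So \eqref{thin} can be summed over dyadic $\sigma$, with the desired result.

\subsection{Case 2: $D_aP_*\equiv0$ for all $a$}
It suffices to obtain in $L^3$ the exponent $\frac13-\eps$ when $d=3$, and $\frac14-\eps$ when $d\ge4$. For $p\ge3$ this is clear. For $p<3$, interpolation with $L^{3/2}$ gives the exponent $\frac14(2-3/p)$ up to $\eps$, and $2-3/p\ge d\gamma\ge4\gamma$. We may work in a small cube about a fixed point $z_*$.

If some $\Omega_{ij}P_*(z_*)\ne0$, then Lemma~\ref{om} gives the exponent $1/2$.

Suppose next that $H_{P_*}(z_*)\ne0$. For $d\ge4$ apply Lemma~\ref{cs}(b). For $d=3$ we argue as in \cite{NOZ}, using \eqref{TT} with $t\in\R^\kappa$. The phase $P_t$ is quadratic, with mixed Hessian $H_P(\cdot,\cdot,t)$. By Lemma~\ref{alg}(iii), after a permutation of the functions some $2\times2$ minor $\Delta(t)$ of this matrix is a quadratic form of norm $\gtrsim\lambda^2$. By Plancherel's theorem, the inner integral in \eqref{TT} is $\lesssim\langle\Delta(t)\rangle^{-1/2}\|f_1\|_4^2\|f_2\|_4^2$. The integral of $\langle\Delta\rangle^{-1/2}$ over a bounded set is $O(\lambda^{-1}\log\lambda)$. This gives the exponent $\frac12-\eps$ in $L^4\times L^4\times L^2$. Interpolation with the trivial bound in $L^2\times L^2\times L^\infty$ gives $\frac13-\eps$ in $L^3$.

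Finally, suppose that $H_{P_*}$ and all $\Omega_{ij}P_*$ vanish at $z_*$. By Lemma~\ref{alg}, $H_{P_*}\not\equiv0$, so $d\ge4$, and two of its components have independent differentials. The same is true, uniformly, for $H_{P_0}$ near $z_*$. Hence the set $T_r=\{|H_P|\le C\lambda r\}$ is $r$-thin and has measure $O(r^2)$. Interpolating \eqref{thin} for $p=2$ with this $L^\infty$ bound gives
$$\int_{T_r}\prod_jF_j\circ\pi_j\lesssim r\prod_j\|F_j\|_3 .$$
Subdivide dyadically until $|H_P|\ge C_0\lambda r$ at the center of the cube, or $r\le\lambda^{-1/4}$. The stopping cubes of side $r$ lie in $T_r$. By Lemma~\ref{cs}(b) they have gain $(\lambda r^4)^{-1/4}$ in $L^3$. By \eqref{loc}, each of the $O(\log\lambda)$ values of $r$ contributes $O(\lambda^{-1/4})$. This completes the proof of Proposition~\ref{edge}.

\section{Sharpness}

We prove the negative part of Theorem~\ref{all}. After a translation and multiplication by a constant, $\operatorname{Re}\eta\ge1$ near the origin. We give the examples for $\kappa=1$. For $\kappa\ge2$, use the same phases in the first coordinates, and multiply the $f_j$ by indicators of fixed small balls in the others. Each phase below has $\|P\|_{nd}\approx\lambda$, and $c$ denotes a small constant.

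Let $P=\lambda x^{d-1}y$. If every $f_j$ is the indicator of $[-\delta,\delta]$ with $\delta=c\lambda^{-1/d}$, then $|I|\gtrsim\delta^2$. This forces $d\eps\le2-\sum1/p_j$. If instead $f_1$ is the indicator of $[-\delta,\delta]$ with $\delta=c\lambda^{-1/(d-1)}$, and $f_2,f_3$ are indicators of $[-c,c]$, then $|I|\gtrsim\delta$. This forces $(d-1)\eps\le1-1/p_1$. The other indices follow by symmetry.

Let $P=\lambda(x-y)^d$ and $\delta=c\lambda^{-1/d}$. Put $J_l=[4l\delta,(4l+1)\delta]$ for $0\le l\le c/\delta$. With independent random signs $\sigma_l,\sigma'_l$, take
$$f_1=\sum\sigma_l1_{J_l},\qquad f_2=\sum\sigma'_l1_{J_l},\qquad f_3=\sum\sigma_l\sigma'_l1_{J_l+J_l}.$$
The expectation of $I$ is $\sum_l\iint_{J_l\times J_l}e^{iP}\eta$, whose real part is $\gtrsim\delta$. Since $|f_j|\le1$, this forces $\eps\le1/d$.

\section{Proof of Lemma~\ref{alg}}\label{algebra}

For $\kappa=1$, $P$ is degenerate if and only if $DP=0$ \cite[Proposition 3.1]{CLTT}. Let $\kappa\ge2$ and $\omega=x_1y_2-x_2y_1$. The group $GL_\kappa$ acts on complex polynomials in the two vectors $x,y$. We use the following classical fact \cite[Ch.~2]{Ho}: every finite-dimensional invariant subspace is generated by those of its elements which have the form $\omega^jp(x_1,y_1)$, with $p$ homogeneous. The degenerate polynomials form an invariant subspace. So do the common kernel of the $D_a$ and the common kernel of the $\Omega_{ij}$.

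(i) If $j\ge1$ and $p\ne0$, then $\Omega_{12}(\omega^jp)=j(j+1+\deg p)\,\omega^{j-1}p\ne0$. So every generator annihilated by all the operators has $j=0$. It is then degenerate, by the case $\kappa=1$.

(ii) Suppose that all $D_a$ annihilate $\omega^jp$, with $j\ge1$ and $p\ne0$. Put $l=j+\deg p$. We claim that the degree $j+l$ is at most $4$. This is clear if $l\le2$, so let $l\ge3$. Take $a$ to be the first coordinate vector, and compare coefficients of the monomials in $x_2,y_2$. Writing $x,y$ for $x_1,y_1$, we find that $q=x^{j-1}p$ satisfies $D(xq)=D(yq)=0$. Therefore
$$xq=\alpha x^l+c\big((x+y)^l-y^l\big),\qquad yq=\alpha'y^l+c'\big((x+y)^l-x^l\big).$$
Comparing the coefficients of $x^iy^{l-1-i}$ in $q$ gives $c(l-i)=c'(i+1)$ for $1\le i\le l-2$. If $l\ge4$, this forces $c=c'=0$ and then $q=0$, which is excluded. If $l=3$, then $q=3c(x^2+xy+y^2)$, so $j=1$. The claim follows, and hence $H_P$ is affine.

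Suppose that its linear part is $\ell(x,y)\,T$, with $\ell\ne0$ linear and $T\ne0$ a constant tensor. Since $X_{a'}H_P(a,b,c)$ is symmetric in $a$ and $a'$, we have
$$(X_{a'}\ell)\,T(a,b,c)=(X_a\ell)\,T(a',b,c).$$
So the linear form $a\mapsto X_a\ell$, if nonzero, is a factor of $T$ in the first argument. The same holds for $Y\ell$ and $Z\ell$ in the other two arguments. At least two of these three forms are nonzero. Thus $T$ is a product of three nonzero linear forms, contradicting $T(a,a,a)\equiv0$.

For the last assertion, let $a,b$ be the $i$th and $j$th coordinate vectors. Then $\Omega_{ij}=X_aY_b-X_bY_a=X_bZ_a-X_aZ_b$. Hence $Z_c\Omega_{ij}P$ and $Y_c\Omega_{ij}P$ are combinations of components of $H_P$, and they vanish if $H_P\equiv0$.

(iii) Suppose that all the matrices $T(\cdot,\cdot,c)$ have rank at most one. A linear space of such matrices has a common left factor or a common right factor. So, up to interchanging the first two arguments, $T(a,b,c)=\ell(a)N(b,c)$. Since $T(a,a,a)\equiv0$, the nonzero form $N$ is alternating, and it has rank at least two. Then $T(a,\cdot,\cdot)$ has rank at least two whenever $\ell(a)\ne0$. \qed

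\end{document}
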